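\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\inc}{\mathrel{\hat\in}}

\begin{document}

\title{Nonelementary inclusive varieties of semilattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An \textit{inclusive variety} is a class of semigroups defined by conditions saying that the value of a given word always lies among the values of a given, possibly infinite, set of words.
We prove that the inclusive variety generated by the 32-element Boolean semilattice has continuum many inclusive subvarieties that are not first-order axiomatizable.
This answers two questions of Mashevitzky: there is a nonelementary inclusive variety of bands, and a finite semigroup can generate an inclusive variety with infinitely many inclusive subvarieties.
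We deduce that a variety of bands contains a nonelementary inclusive variety exactly when it contains a nontrivial semilattice.
For the second question we also give an example of order five.
\end{abstract}

\maketitle

\section{Introduction}

An \textit{identical inclusion} is an expression $\mathbf u\inc V$, where $\mathbf u$ is a word and $V$ is a non-empty finite or countable set of words.
A semigroup \textit{satisfies} it if, under every substitution, the value of $\mathbf u$ equals the value of at least one word in $V$.
A class of semigroups defined by identical inclusions is an \textit{inclusive variety}.
An inclusive variety is \textit{elementary} if it can be defined by first-order sentences; otherwise, it is \textit{nonelementary}.
An identity is an identical inclusion with $|V|=1$, so every variety is an elementary inclusive variety.

These notions were introduced by Lyapin in the 1970s and 1980s; an account of the subject is given in Section~6 of the recent problem collection~\cite{Notebook}.
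Many familiar classes are nonelementary inclusive varieties, among them the nilsemigroups and the periodic Clifford semigroups.
As reported in~\cite{Notebook}, Bratchikov found continuum many nonelementary inclusive varieties of abelian groups.

A typical source of such examples is an inclusion like $x\inc\{x^2,x^3,\dots\}$, which involves infinitely many inequivalent words in finitely many variables.
Nothing of this kind is available for \textit{bands}, that is, idempotent semigroups, because finitely generated bands are finite~\cite{Green-Rees}.
Mashevitzky raised the following problem.

\begin{problem}[{\cite[Problem~6.7]{Notebook}}]
\label{prob:bands}
Is there a nonelementary inclusive variety of bands?
\end{problem}

The inclusive subvarieties of an inclusive variety $\mathbb V$ form a lattice $\mathfrak L(\mathbb V)$.
This lattice is finite when $\mathbb V$ is generated by a finite group~\cite[Section~6]{Notebook}, which suggests another problem, also due to Mashevitzky.

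\begin{problem}[{\cite[Problem~6.9]{Notebook}}]
\label{prob:lattice}
Can the lattice $\mathfrak L(\mathbb V)$ be infinite for an inclusive variety $\mathbb V$ generated by a finite semigroup?
\end{problem}

We solve both problems affirmatively with one example, which is even a semilattice.
The inclusive variety generated by the semilattice of all subsets of a 5-element set has continuum many nonelementary inclusive subvarieties.
As a consequence, we determine the varieties of bands in which Problem~\ref{prob:bands} has a positive answer.
Problem~\ref{prob:lattice} on its own has a much simpler solution, given by a semigroup of order five.

There are five sections.
Section~\ref{sec:prelim} fixes notation and lists the facts we use.
Section~\ref{sec:main} states the main result (Theorem~\ref{thm:B}), applies it to varieties of bands (Corollary~\ref{cor:bands}) and treats the 5-element example (Theorem~\ref{thm:N}).
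Theorem~\ref{thm:B} is proved in Section~\ref{sec:proof}.
There we turn each suitable hypergraph into a semilattice and an identical inclusion, in such a way that violating the inclusion with few distinct values yields a colouring of the hypergraph with few colours.
Section~\ref{sec:problems} contains some questions.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Identical inclusions}

Words are elements of the free semigroup $\mathscr X^+$ over a countably infinite set $\mathscr X$ of variables.
A \textit{substitution} into a semigroup $S$ is a homomorphism $\varphi\colon\mathscr X^+\to S$.
It \textit{violates} $\mathbf u\inc V$ if $\varphi(\mathbf u)\ne\varphi(\mathbf v)$ for all $\mathbf v\in V$.
As in~\cite{Notebook}, the words of $V$ may contain variables that do not occur in $\mathbf u$.
We call the inclusion \textit{finite} if $V$ is finite.

Satisfaction of an identical inclusion passes to subsemigroups and homomorphic images.
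For a semigroup or a non-empty class of semigroups $\mathscr K$, let $\mathbb I(\mathscr K)$ be the inclusive variety \textit{generated} by $\mathscr K$.
It consists of the semigroups that satisfy every identical inclusion true in $\mathscr K$.

\begin{lemma}
\label{lem:membership}
Let $S$ and $T$ be semigroups.
Suppose that for every word $\mathbf u$ and every substitution $\psi$ into $T$ there is a substitution $\varphi$ into $S$ such that
\begin{equation}
\label{eq:cover}
\varphi(\mathbf v)=\varphi(\mathbf u)\ \text{ implies }\ \psi(\mathbf v)=\psi(\mathbf u)\quad\text{for all }\mathbf v\in\mathscr X^+.
\end{equation}
Then $T\in\mathbb I(S)$.
\end{lemma}

\begin{proof}
If $\psi$ violates $\mathbf u\inc V$, then so does $\varphi$.
\end{proof}

\begin{lemma}
\label{lem:local}
If an elementary inclusive variety contains all finite subsemilattices of a semilattice $T$, then it contains $T$.
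\end{lemma}

\begin{proof}
The class is closed under subsemigroups, so by the \L o\'s--Tarski theorem it is defined by universal sentences.
A universal sentence that fails in $T$ fails in a finitely generated subsemilattice of $T$, and such a subsemilattice is finite.
\end{proof}

\subsection{Hypergraphs and tournaments}

A hypergraph is \textit{$r$-uniform} if each of its edges has exactly $r$ vertices.
Its \textit{chromatic number} $\chi$ is the least number of colours in a vertex colouring without monochromatic edges.
Its \textit{girth exceeds $g$} if the bipartite incidence graph of vertices and edges has no cycle of length at most $2g$.
In particular, the girth exceeds~2 exactly when two distinct edges never share more than one vertex.

\begin{proposition}[Erd\H os and Hajnal~\cite{Erdos-Hajnal}]
\label{prop:EH}
For all $r,g,q\ge2$, there is a finite $r$-uniform hypergraph whose girth exceeds $g$ and whose chromatic number exceeds $q$.\qed
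\end{proposition}

\begin{proposition}[R\'edei~\cite{Redei}]
\label{prop:Redei}
Every orientation of a finite complete graph has a directed path through all vertices.\qed
\end{proposition}

\section{Main results}
\label{sec:main}

\subsection{The semilattice $B$}

Put $[5]:=\{1,2,3,4,5\}$, and let $B$ be the 32-element semilattice of all subsets of $[5]$ under union.
Let $\mathbb N:=\{1,2,3,\dots\}$.
The next theorem solves Problems~\ref{prob:bands} and~\ref{prob:lattice}.

\begin{theorem}
\label{thm:B}
There are inclusive varieties $\mathbb W_M\subseteq\mathbb I(B)$, indexed by the subsets $M\subseteq\mathbb N$, such that
\begin{itemize}
\item[\textup{(i)}] $\mathbb W_M\subseteq\mathbb W_{M'}$ if and only if $M\subseteq M'$;
\item[\textup{(ii)}] $\mathbb W_M$ is nonelementary whenever $M$ is infinite.
\end{itemize}
In particular, $\mathfrak L(\mathbb I(B))$ contains continuum many nonelementary inclusive varieties of semilattices.
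\end{theorem}

We postpone the proof to Section~\ref{sec:proof}.

\begin{remark}
The inclusive variety $\mathbb I(B)$ itself is elementary, as is $\mathbb I(S)$ for any finite semigroup $S$.
Indeed, if $S$ satisfies $\mathbf u\inc V$, then the open sets $\{\varphi\mid\varphi(\mathbf u)=\varphi(\mathbf v)\}$ with $\mathbf v\in V$ cover the compact space $S^{\mathscr X}$.
Hence $S$ satisfies $\mathbf u\inc V'$ for some finite $V'\subseteq V$.
\end{remark}

\subsection{Varieties of bands}

\begin{corollary}
\label{cor:bands}
For a variety $\mathbb V$ of bands, the following are equivalent:
\begin{itemize}
\item[\textup{(a)}] $\mathbb V$ contains a nonelementary inclusive variety;
\item[\textup{(b)}] $\mathbb V$ contains infinitely many inclusive varieties;
\item[\textup{(c)}] $\mathbb V$ contains a nontrivial semilattice.
\end{itemize}
\end{corollary}

\begin{proof}
If (c) holds, then $\mathbb V$ contains all semilattices, and Theorem~\ref{thm:B} gives (a) and (b).

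If (c) fails, then $\mathbb V$ consists of rectangular bands, where the value of a word depends only on its first and last variables.
Let $R=I\times J$ be a rectangular band with $|I|,|J|\ge2$.
Given a word $\mathbf u$, choose a substitution $\varphi$ into $R$ under which the first variable of $\mathbf u$ differs from all other variables in the first coordinate, and the last variable of $\mathbf u$ differs from all other variables in the second coordinate.
Then~\eqref{eq:cover} holds for any substitution $\psi$ into any rectangular band.
By Lemma~\ref{lem:membership}, $\mathbb I(R)$ contains all rectangular bands.
In the same way, a nontrivial left [right] zero semigroup generates the class of all left [right] zero semigroups.

So there are only five inclusive varieties of rectangular bands: the four ordinary varieties and the class of semigroups that are left zero or right zero.
The last one is defined among rectangular bands by $xy\inc\{x,y\}$.
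All five are elementary, so (a) and (b) fail.
\end{proof}

\subsection{A semigroup of order five}

For $n\ge3$, let $N_n$ be the semigroup on $\{g_i\mid i\in\mathbb Z_n\}\cup\{e,0\}$ in which $g_ig_{i+1}=e$ for each $i$ and all other products are $0$.
This is the standard way of recording a directed graph, here a cycle, in a nilpotent semigroup.

\begin{theorem}
\label{thm:N}
The inclusive variety generated by the 5-element semigroup $N_3$ has at least continuum many inclusive subvarieties.
\end{theorem}

\begin{proof}
First we show that $N_n\in\mathbb I(N_3)$ whenever $3$ divides $n$.
Take a word $\mathbf u$ and a substitution $\psi$ into $N_n$.

Suppose that $\mathbf u=x$, or that $\mathbf u=xy$ with $x\ne y$.
Put $\varphi(x):=g_0$ and, in the second case, $\varphi(y):=g_1$; send all other variables to $0$.
Then $\mathbf u$ is the only word with value $\varphi(\mathbf u)$, so~\eqref{eq:cover} holds.

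Otherwise, $\mathbf u$ is the square of a variable or has length at least three, so its value is always $0$ in both $N_n$ and $N_3$.
Let $f\colon N_n\to N_3$ fix $e$ and $0$ and reduce the indices of the $g_i$ modulo $3$.
Put $\varphi(x):=f(\psi(x))$ for each variable $x$.
Then $\psi(\mathbf v)\ne0$ implies $\varphi(\mathbf v)\ne0$, which is~\eqref{eq:cover}.
Lemma~\ref{lem:membership} now gives $N_n\in\mathbb I(N_3)$.

For $m\ge3$, consider the inclusion
\[
\tau_m\colon\quad x_1x_2\cdots x_m\inc\{x_1x_2,\ x_2x_3,\ \dots,\ x_{m-1}x_m,\ x_mx_1\}.
\]
It fails in $N_n$ exactly when the directed $n$-cycle has a closed walk of length $m$, that is, when $n$ divides $m$.
So, for primes $p$ and $q$, the semigroup $N_{3p}$ satisfies $\tau_{3q}$ if and only if $p\ne q$.
Therefore, distinct non-empty sets $P$ of primes give distinct inclusive varieties $\mathbb I(\{N_{3p}\mid p\in P\})$.
\end{proof}

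\begin{remark}
The comment following Problem~6.9 in~\cite{Notebook} states that the lattice is finite not only for finite groups but also for finite nilsemigroups.
With the definitions given in~\cite{Notebook}, Theorem~\ref{thm:N} shows that the second statement does not hold in this generality.
We have not seen the work cited there for it.
Theorem~\ref{thm:B} solves Problem~\ref{prob:lattice} independently of this point.
\end{remark}

\section{Proof of Theorem~\ref{thm:B}}
\label{sec:proof}

We first derive the theorem from the following proposition, whose proof occupies the rest of the section.

\begin{proposition}
\label{prop:family}
There are semilattices $T_M\in\mathbb I(B)$ and identical inclusions $\sigma_M$, indexed by the subsets $M\subseteq\mathbb N$, with the following properties:
\begin{itemize}
\item[\textup{(i)}] if $M$ is finite, then $T_M$ is finite;
\item[\textup{(ii)}] if $M\subseteq M'$, then $T_M$ is a homomorphic image of a subsemilattice of $T_{M'}$;
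\item[\textup{(iii)}] $T_M$ does not satisfy $\sigma_M$;
\item[\textup{(iv)}] if $k\notin M$, then $T_M$ satisfies $\sigma_{\{k\}}$;
\item[\textup{(v)}] if $M$ is infinite, then every finite subsemilattice of $T_M$ satisfies $\sigma_M$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\mathbb W_M$ be the inclusive variety generated by the finite subsemilattices of $T_M$.
Then $\mathbb W_M\subseteq\mathbb I(B)$.
If $M\subseteq M'$, then by (ii) every finite subsemilattice of $T_M$ is a homomorphic image of a finite subsemilattice of $T_{M'}$, whence $\mathbb W_M\subseteq\mathbb W_{M'}$.
If $k\in M\setminus M'$, then $\mathbb W_{M'}$ satisfies $\sigma_{\{k\}}$ by (iv).
On the other hand, $T_{\{k\}}\in\mathbb W_{\{k\}}\subseteq\mathbb W_M$ by (i), and $T_{\{k\}}$ does not satisfy $\sigma_{\{k\}}$ by (iii).
So $\mathbb W_M\nsubseteq\mathbb W_{M'}$.

Let $M$ be infinite.
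By (v), $\mathbb W_M$ satisfies $\sigma_M$, so $T_M\notin\mathbb W_M$ by (iii).
Since $\mathbb W_M$ contains all finite subsemilattices of $T_M$, it is nonelementary by Lemma~\ref{lem:local}.
\end{proof}

\subsection*{Configurations and their semilattices}

An \textit{ordering} is a sequence $(m_1,\dots,m_5)$ listing the elements of $[5]$.
A \textit{configuration} $\Gamma$ consists of a finite or countable set of \textit{points} and a finite or countable family of sets of points, called \textit{lines}.
The points are five \textit{corners} $c_1,\dots,c_5$ and some \textit{nodes}.
The lines are five \textit{sides} $s_1,\dots,s_5$ and some \textit{chords}, and each chord has a \textit{type}, which is a 2-element subset of $[5]$.
We require the following.
\begin{itemize}
\item[(C1)] The corner $c_j$ lies on $s_i$ exactly when $j\ne i$, and on a chord of type $e$ exactly when $j\notin e$.
\item[(C2)] Each node lies on exactly five lines. For some ordering $(m_1,\dots,m_5)$, these are the side $s_{m_1}$ and four chords of types $\{m_1,m_2\}$, $\{m_2,m_3\}$, $\{m_3,m_4\}$ and $\{m_4,m_5\}$.
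\item[(C3)] Two distinct nodes lie on at most one common chord.
\end{itemize}
Applying a permutation of $[5]$ to all indices and types gives another configuration; we call this \textit{renumbering}.

Let $T(\Gamma)$ be the semilattice, under intersection, of all intersections of non-empty finite families of lines.
By (C1) and (C2),
\begin{equation}
\label{eq:sides}
\bigcap_{i\in[5]}s_i=\varnothing\quad\text{and}\quad\bigcap_{i\ne j}s_i=\{c_j\}\ \text{ for each }j\in[5].
\end{equation}
Call $t_1,\dots,t_k\in T(\Gamma)$ \textit{independent} if for each $j$ some point lies in every $t_i$ with $i\ne j$ but not in $t_j$.
For $k\ge2$, this says that omitting any one of the $t_j$ changes their intersection.

\begin{lemma}
\label{lem:rigid}
Any five independent elements of $T(\Gamma)$ are the five sides in some order.
\end{lemma}

\begin{proof}
Let $t_1,\dots,t_5$ be independent, and let $p_j$ be a point witnessing this for the index $j$.
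Since $t_j$ is an intersection of lines, there is a line $\ell_j\supseteq t_j$ that misses $p_j$.
Then $p_i\in\ell_j$ if and only if $i\ne j$.
In particular, the points $p_i$ are distinct, and so are the lines $\ell_j$.

If two of the $p_i$ were nodes, they would lie on three common lines.
At most one of these is a side by (C2), which contradicts (C3).

Suppose that exactly one of the $p_i$, say $p_5$, is a node.
Let $c_b$ be the corner different from $p_1,\dots,p_4$.
The lines $\ell_1,\dots,\ell_4$ pass through $p_5$, so at least three of them are chords.
Each such chord misses exactly two corners and only one of $p_1,\dots,p_4$, so its type contains $b$.
This is impossible, since by (C2) at most two chords through a node have $b$ in their type.

Thus $p_1,\dots,p_5$ are the five corners, and $t_j$ contains all corners except $p_j$.
The only line containing these four corners is the side that misses $p_j$.
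Hence $t_j$ is that side.
\end{proof}

\begin{lemma}
\label{lem:inB}
For every configuration $\Gamma$, the semilattice $T(\Gamma)$ belongs to $\mathbb I(B)$.
\end{lemma}

\begin{proof}
Take a word $\mathbf u$ and a substitution $\psi$ into $T(\Gamma)$, and put $t:=\psi(\mathbf u)$.
Choose a minimal non-empty set $\{z_1,\dots,z_k\}$ of variables of $\mathbf u$ with $\psi(z_1\cdots z_k)=t$.
If $k\ge5$, then the elements $\psi(z_i)$ are independent, and hence so are any five of them.
By Lemma~\ref{lem:rigid} and~\eqref{eq:sides}, this forces $k=5$ and $t=\varnothing$.

Define a substitution $\varphi$ into $B$ by
\[
\varphi(z):=
\begin{cases}
\{i\}&\text{if $z=z_i$},\\
\varnothing&\text{if $z\notin\{z_1,\dots,z_k\}$ and $t\subseteq\psi(z)$},\\
\{5\}&\text{if $t\nsubseteq\psi(z)$}.
\end{cases}
\]
The last case can occur only when $t\ne\varnothing$, and then $k\le4$.
We have $\varphi(\mathbf u)=\{1,\dots,k\}$.
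If $\varphi(\mathbf v)=\varphi(\mathbf u)$, then $\mathbf v$ contains all of $z_1,\dots,z_k$, and $t\subseteq\psi(z)$ for every variable $z$ of $\mathbf v$.
Hence $\psi(\mathbf v)=t$, and Lemma~\ref{lem:membership} applies.
\end{proof}

\subsection*{The inclusion of a configuration}

Take distinct variables $x_\ell$, one for each line $\ell$ of $\Gamma$, and write $x_i$ for $x_{s_i}$.
Put $\mathbf u:=x_1x_2x_3x_4x_5$, and let $\mathbf u_j$ be obtained from $\mathbf u$ by deleting $x_j$.
Let $\sigma(\Gamma)$ be the inclusion $\mathbf u\inc V$, where $V$ consists of the following words:
\begin{itemize}
\item $\mathbf u_j$ for each $j\in[5]$;
\item $\mathbf u_jx_h$ for each chord $h$ and each corner $c_j\in h$;
\item for each node $p$, the product of the five variables $x_\ell$ with $p\in\ell$, in any fixed order.
\end{itemize}
The substitution $x_\ell\mapsto\ell$ sends $\mathbf u$ to $\varnothing$ and every word of $V$ to a non-empty set.
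Therefore,
\begin{equation}
\label{eq:fails}
T(\Gamma)\text{ does not satisfy }\sigma(\Gamma).
\end{equation}

A \textit{morphism} from a configuration $\Gamma$ to a configuration $\Delta$ is a map $f$ from the lines of $\Gamma$ to the lines of $\Delta$ such that, after a suitable renumbering of $\Delta$,
\begin{itemize}
\item[(M1)] $f(s_i)=s_i$ for each $i\in[5]$;
\item[(M2)] $c_j\in f(h)$ whenever $h$ is a chord of $\Gamma$ and $c_j\in h$;
\item[(M3)] for each node of $\Gamma$, the images of the five lines through it have a common point.
\end{itemize}
When working with a morphism, we assume that this renumbering has been done.

\begin{lemma}
\label{lem:morphism}
If a subsemilattice $S$ of $T(\Delta)$ does not satisfy $\sigma(\Gamma)$, then there is a morphism from $\Gamma$ to $\Delta$ that takes at most $|S|$ values.
\end{lemma}

\begin{proof}
Let a substitution $\varphi$ into $S$ violate $\sigma(\Gamma)$.
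Since $\varphi(\mathbf u_j)\ne\varphi(\mathbf u)$ for all $j$, the elements $\varphi(x_1),\dots,\varphi(x_5)$ are independent.
By Lemma~\ref{lem:rigid}, we can renumber $\Delta$ so that $\varphi(x_i)=s_i$ for all $i$.
Now~\eqref{eq:sides} gives $\varphi(\mathbf u)=\varnothing$ and $\varphi(\mathbf u_j)=\{c_j\}$.
In particular, every word of $V$ has a non-empty value.

For each $t\in S$, fix a line $\lambda(t)\supseteq t$, taking $\lambda(s_i):=s_i$.
Put $f(\ell):=\lambda(\varphi(x_\ell))$.
Then (M1) is clear, (M2) follows from $\varphi(\mathbf u_jx_h)\ne\varnothing$, and (M3) follows from the fact that the word of each node has a non-empty value.
\end{proof}

\subsection*{Configurations built from hypergraphs}

Let $\mathcal H$ be a finite or countable $480$-uniform hypergraph whose girth exceeds~2.
Split each edge of $\mathcal H$ into $120$ disjoint ordered quadruples of vertices, one for each ordering.
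The configuration $\Gamma(\mathcal H)$ has
\begin{itemize}
\item a chord $h_{e,v}$ of type $e$ for each 2-element set $e\subseteq[5]$ and each vertex $v$;
\item a node for each edge and each ordering $(m_1,\dots,m_5)$. If $(v_1,\dots,v_4)$ is the corresponding quadruple, then this node lies on $s_{m_1}$ and on the chords $h_{\{m_k,m_{k+1}\},v_k}$ with $1\le k\le4$, and on no other line.
\end{itemize}
The corners are placed on the lines according to (C1), and (C2) holds by construction.
If two nodes lie on two common chords, then their quadruples share two vertices.
The nodes then come from the same edge, and so they coincide.
Thus (C3) holds as well.

\begin{lemma}
\label{lem:colouring}
If there is a morphism from $\Gamma(\mathcal H)$ to some configuration that takes at most $q$ values, then $\chi(\mathcal H)\le q^{10}$.
\end{lemma}

\begin{proof}
Let $f$ be such a morphism.
Colour each vertex $v$ by the 10-tuple $(f(h_{e,v}))_e$.
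Suppose that some edge is monochromatic, with colour $(\ell_e)_e$.
By (M1) and (M3), for every ordering $(m_1,\dots,m_5)$ the lines
\begin{equation}
\label{eq:five}
s_{m_1},\quad\ell_{\{m_1,m_2\}},\quad\ell_{\{m_2,m_3\}},\quad\ell_{\{m_3,m_4\}},\quad\ell_{\{m_4,m_5\}}
\end{equation}
have a common point.
By (M2) and (C1), each $\ell_e$ is either a side $s_i$ with $i\in e$ or a chord of type $e$.

Orient the complete graph on $[5]$ as follows: direct $e$ towards $i$ if $\ell_e=s_i$, and arbitrarily if $\ell_e$ is a chord.
By Proposition~\ref{prop:Redei}, there is a directed path $m_1\to m_2\to\dots\to m_5$.
For this ordering, the lines~\eqref{eq:five} miss the corners $c_{m_1},\dots,c_{m_5}$, respectively.
So their common point is a node $p$.
If some $\ell_{\{m_k,m_{k+1}\}}$ were a side, it would be $s_{m_{k+1}}$, and $p$ would lie on two sides.
Hence the last four lines in~\eqref{eq:five} are chords.
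Their types are distinct and cover $[5]$, so these chords have no common corner.

Now apply~\eqref{eq:five} to the reversed ordering $(m_5,\dots,m_1)$.
It gives a node $p'$ lying on the same four chords and on $s_{m_5}$.
A node lies on only one side, so $p'\ne p$.
This contradicts (C3).
Thus no edge is monochromatic.
\end{proof}

The next lemma says that a part of large girth is of no use to a morphism from a small configuration.

\begin{lemma}
\label{lem:retraction}
Let $\Gamma$ be a configuration with at most $g$ nodes.
Suppose that $\mathcal H$ is the disjoint union of hypergraphs $\mathcal H'$ and $\mathcal H''$, where the girth of $\mathcal H''$ exceeds $g$.
If there is a morphism from $\Gamma$ to $\Gamma(\mathcal H)$, then there is one whose values are sides and chords $h_{e,v}$ with $v$ a vertex of $\mathcal H'$.
\end{lemma}

\begin{proof}
Let $f$ be a morphism.
For each node $p$ of $\Gamma$, choose a common point $\bar p$ of the images of the lines through $p$.
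Let $P$ be the set of those points $\bar p$ that are nodes coming from $\mathcal H''$.
Then $|P|\le g$.

Consider the bipartite incidence graph between $P$ and the chords coming from $\mathcal H''$.
We claim that it is a forest.
A cycle in it would have length at most $2g$.
Replacing each node by its edge and each chord $h_{e,v}$ by $v$ turns this cycle into a closed walk in the incidence graph of $\mathcal H''$.
The walk never backtracks, because distinct chords through a node have distinct vertices, and distinct nodes on a chord come from distinct edges.
So it contains a cycle of length at most $2g$, contrary to the assumption on the girth.

Root each component that meets $P$ at a node, and list the nodes of $P$ by increasing distance from their roots.
Then at most one of the four chords through a node passes through an earlier node.
We can therefore go through the list and assign to each chord $h$ from $\mathcal H''$ an index $i(h)$ in its type so that the following holds:
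\begin{itemize}
\item[($\ast$)] if a node in $P$ has the ordering $(m_1,\dots,m_5)$ in (C2), then for some $k$ its chord of type $\{m_k,m_{k+1}\}$ is assigned $m_k$.
\end{itemize}
Chords that meet no node of $P$ are assigned either index.

Let $\rho$ send each chord $h$ from $\mathcal H''$ to the side $s_{i(h)}$ and fix all other lines of $\Gamma(\mathcal H)$.
The line $\rho(\ell)$ contains every corner of $\ell$.
Hence $\rho\circ f$ satisfies (M1) and (M2), and it satisfies (M3) for those $p$ for which $\bar p$ is a corner.
If $\bar p$ is a node coming from $\mathcal H'$, then $\rho$ fixes the lines through $\bar p$, and (M3) holds again.

Finally, let $\bar p\in P$ have the ordering $(m_1,\dots,m_5)$.
The five lines through $\bar p$ are sent to sides, one of them being $s_{m_1}$.
These sides can be distinct only if the four chords are assigned $m_2,m_3,m_4,m_5$ in turn, which ($\ast$) excludes.
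So at most four sides occur, and they have a common corner.
Thus $\rho\circ f$ is the required morphism.
\end{proof}

\subsection*{Completion of the proof}

The remaining step uses the familiar device of choosing objects of rapidly growing girth and chromatic number to make them pairwise incomparable.
Hypergraphs of this kind have been applied to universal Horn classes in~\cite{Ham-Jackson} and to varieties of semirings in~\cite{JRZ}.

\begin{proof}[Proof of Proposition~\ref{prop:family}]
Using Proposition~\ref{prop:EH}, we choose finite $480$-uniform hypergraphs $\mathcal H_1,\mathcal H_2,\dots$ one after another.
Let $n_k$ be the number of vertices of $\mathcal H_k$, let $g_k$ be the number of nodes of $\Gamma(\mathcal H_k)$, and put
\[
q_k:=5+10(n_1+\dots+n_{k-1}).
\]
We require that $\chi(\mathcal H_k)>q_k^{10}$ and that the girth of $\mathcal H_k$ exceed each of $2,g_1,\dots,g_{k-1}$.
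The splittings of the edges into quadruples are fixed once and for all.

For $M\subseteq\mathbb N$, let $\mathcal H_M$ be the disjoint union of the $\mathcal H_k$ with $k\in M$.
Put
\[
\Gamma_M:=\Gamma(\mathcal H_M),\qquad T_M:=T(\Gamma_M),\qquad\sigma_M:=\sigma(\Gamma_M).
\]
Then $T_M\in\mathbb I(B)$ by Lemma~\ref{lem:inB}.

Property (i) is clear, and (iii) is~\eqref{eq:fails}.
For (ii), take the subsemilattice of $T_{M'}$ generated by the sides and by the chords that come from $\mathcal H_M$.
Intersecting its elements with the point set of $\Gamma_M$ maps it homomorphically onto $T_M$.

For (iv), suppose that $k\notin M$ and $T_M$ does not satisfy $\sigma_{\{k\}}$.
By Lemma~\ref{lem:morphism}, there is a morphism from $\Gamma(\mathcal H_k)$ to $\Gamma_M$.
Apply Lemma~\ref{lem:retraction} with $g=g_k$, where $\mathcal H'$ and $\mathcal H''$ are the unions of the $\mathcal H_j$ with $j\in M$ and with $j<k$ and $j>k$, respectively.
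We obtain a morphism that takes at most $q_k$ values.
Then $\chi(\mathcal H_k)\le q_k^{10}$ by Lemma~\ref{lem:colouring}, a contradiction.

For (v), suppose that a finite subsemilattice $S$ of $T_M$ does not satisfy $\sigma_M$.
By Lemmas~\ref{lem:morphism} and~\ref{lem:colouring}, we have $\chi(\mathcal H_M)\le|S|^{10}$.
Hence $q_k<|S|$ for every $k\in M$.
Since the sequence $(q_k)$ is strictly increasing, $M$ is finite.
\end{proof}

\section{Some open problems}
\label{sec:problems}

\subsection{Smaller generators}

We do not claim that the orders in Theorems~\ref{thm:B} and~\ref{thm:N} are the least possible.

\begin{question}
What is the least order of a semilattice $S$ such that $\mathbb I(S)$ has a nonelementary inclusive subvariety?
\end{question}

\begin{question}
Is there a semigroup $S$ of order at most four for which $\mathfrak L(\mathbb I(S))$ is infinite?
\end{question}

\subsection{Sublattices}

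By Theorem~\ref{thm:B}, every countable partially ordered set embeds in $\mathfrak L(\mathbb I(B))$ as an ordered set.
Our construction says nothing about embeddings that preserve joins and meets.

\begin{question}
Is there a finite semigroup $S$ such that every finite lattice is isomorphic to a sublattice of $\mathfrak L(\mathbb I(S))$?
\end{question}

\end{document}
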